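# A short proof of the large N limit of the spin O(N) Langevin dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ye and Zhu proved that the Langevin dynamics of the spin $O(N)$ model converges, as $N\to\infty$, to a mean-field SDE, both on a finite torus and on $\mathbb Z^d$. Their proof uses compactness and martingale problems. We give a direct proof, the same in both volumes, consisting of one Picard iteration, one application of Itô's formula and the law of large numbers. It needs neither exchangeability nor moments above the second. We also recover their convergence rate for individual components, with four moments instead of eight.

## 1. Setting and results

### 1.1 The model

Let $V$ be a finite or countable graph with degrees at most $D$. Fix $a\ge1$ and weights $\rho_x>0$ with $\sum_x\rho_x=1$ and $\rho_x\le a\rho_y$ whenever $x\sim y$. The two cases in [YZ] are the discrete torus with constant weights, and $\mathbb Z^d$ with $\rho_x$ proportional to $a^{-|x|}$. Our norms differ from theirs by constant factors.

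Fix $\kappa,T>0$. Put $H=\ell^2(\rho)$ and $\mathcal C=C([0,T];H)$, with
$$\|v\|^2=\sum_x\rho_xv_x^2,\qquad \|w\|_t=\sup_{s\le t}\|w(s)\|.$$
By Hölder's inequality, the operator $v\mapsto(\sum_{y\sim x}v_y)_x$ has norm at most $aD$ on every $\ell^p(\rho)$. We write $\mathcal W$ for the 2-Wasserstein distance on $\mathcal P_2(H)$ or $\mathcal P_2(\mathcal C)$. A subscript $t$ on a law on $\mathcal C$ denotes its marginal at time $t$. Constants $C$ depend only on $\kappa,T,D,a$.

For a law $\mu$ on $H$, set
$$c_{xy}(\mu)=\int v_xv_y\,\mu(dv),\qquad b_x(v,\mu)=2\kappa\sum_{y\sim x}\big(v_y-c_{xy}(\mu)v_x\big)-\tfrac12v_x .$$
Call $\mu$ **normalized** if $c_{xx}(\mu)=1$ for every $x$.

The Langevin dynamics has components $\Phi^1,\dots,\Phi^N\in\mathcal C$, with empirical measure $S^N=\frac1N\sum_i\delta_{\Phi^i}$. Its equations are
$$
\begin{aligned}
\Phi^i(t)&=\varphi^i+W^i(t)+R^i(t)+\int_0^tb(\Phi^i(s),S^N_s)\,ds,\\
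R^i_x(t)&=\frac1N\int_0^t\Phi^i_x\Big(\frac12\,ds-\sum_{k=1}^N\Phi^k_x\,dW^k_x\Big).
\end{aligned}\tag{1}
$$
The $W^i_x$ are independent Brownian motions. Initial data are always measurable at time zero, and hence independent of the noise. Each spin $(\Phi_x^1,\dots,\Phi_x^N)$ starts and stays on the sphere of radius $\sqrt N$. In other words, **$S^N_t$ is normalized for all $t$**. Well-posedness of (1) on the spheres is standard, and Appendix A includes a proof.

The mean-field equation is
$$\Psi(t)=\psi+W(t)+\int_0^tb\big(\Psi(s),\operatorname{Law}\Psi(s)\big)\,ds.\tag{2}$$
A *solution* is a continuous adapted $H$-valued process that satisfies (2) coordinatewise and whose mean-field coefficients converge absolutely:
$$\int_0^T\mathbb E|\Psi_x(t)\Psi_y(t)|\,dt<\infty\qquad\text{for }x\sim y.\tag{3}$$

A *martingale solution* is a law on $\mathcal C$ under which the coordinate process $w$ satisfies (3), its drift is a.s. integrable in $H$, and the processes $w_x-w_x(0)-\int_0^\cdot b_x\,ds$ are continuous square-integrable martingales with brackets $\delta_{xy}t$. By Lévy's theorem, $w$ is then a solution of (2). Conversely, the law of a solution with a.s. integrable drift is a martingale solution.

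Condition (3) is not written in the definition in [YZ], but uniqueness there is understood and proved in the smaller class $\sup_{x,t}\mathbb E\Psi_x(t)^2<\infty$. On a finite graph, (3) is automatic for normalized initial laws (Appendix B).

### 1.2 The known result

**Theorem (Ye–Zhu [YZ, Theorems 1.1, 3.3 and 4.3]).** *Let $V$ be a torus or $\mathbb Z^d$. Suppose that $(\varphi^1,\dots,\varphi^N)$ is exchangeable, that $S^N_0\to\mu_0$ weakly in probability, and that $\sup_N\sum_x\rho_x\mathbb E|\varphi^1_x|^p<\infty$ for some $p>2$. Then (2) has a unique martingale solution $S$ with initial law $\mu_0$, every $S_t$ is normalized, and $\mathbb E\,\mathcal W^2(S^N,S)\to0$. In particular, $S^N\to S$ in law in $\mathcal P_2(\mathcal C)$.*

Theirs is the only proof I know of. It establishes uniform $p$-th moment bounds and then tightness in three successive spaces. It identifies the drift and quadratic variation of limit points through Skorokhod's representation. It concludes with pathwise uniqueness, a Yamada–Watanabe theorem for distribution-dependent equations, and uniform integrability. The argument is then adapted to $\mathbb Z^d$. Even existence for (2) is obtained from the particle system.

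The related works [AK] and [JHL] study the large $N$ limit of the Gibbs measure rather than the dynamics. The results of [YZ] on stationary measures are likewise a separate matter and are not treated here.

### 1.3 What is new

Given $\mu_0\in\mathcal P_2(H)$, let $\nu$ be the law of the path $\psi+W$, where $\psi\sim\mu_0$ is independent of $W$. Doob's inequality gives $\sum_x\rho_x\mathbb E\sup_{t\le T}W_x(t)^2\le4T$, so $\nu\in\mathcal P_2(\mathcal C)$. Let $\varepsilon_N$ be the expected squared $\mathcal W$-distance between $\nu$ and the empirical measure of $N$ independent samples from $\nu$. It tends to zero by the law of large numbers (fact (W3) below).

**Theorem 1.** *Let $\mu_0$ be any normalized law on $H$.*

*(a) For every initial value $\psi\sim\mu_0$, equation (2) has a strong solution, and it is pathwise unique. Its law $S\in\mathcal P_2(\mathcal C)$ is the unique martingale solution with initial law $\mu_0$. Every $S_t$ is normalized.*

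*(b) For every $N$ and all initial data on the spheres,*
$$\mathbb E\,\mathcal W^2(S^N,S)\le C\Big(\mathbb E\,\mathcal W^2(S^N_0,\mu_0)+\varepsilon_N+\frac1N\Big).\tag{4}$$
*If $S^N_0\to\mu_0$ weakly in probability, the right side tends to zero.*

**Theorem 1 contains the Ye–Zhu theorem.** Their hypotheses give $K_x:=\sup_N\mathbb E\int|v_x|^p\,dS_0^N<\infty$. Since $S_0^N$ is normalized,
$$0\le1-\mathbb E\int\min(v_x^2,M)\,dS^N_0\le K_xM^{1-p/2}.$$
Letting $N\to\infty$ and then $M\to\infty$ shows that $\mu_0$ is normalized. This is the only use of exchangeability and of the $p$-th moment. Normalization is also necessary for the conclusion, because $c_{xx}$ is continuous for $\mathcal W$.

**The idea.** The nonlinearity $\mathbb E[X_xX_y]X_x$ is trilinear on $L^2$, so it is Lipschitz on the unit ball of $L^2$ of *any* probability space. We cut it off outside that ball and obtain a Lipschitz map from inputs to solutions. The cut-off is inactive for (2) by Itô's formula. It is inactive for (1), viewed on the probability space $\{1,\dots,N\}$, by the sphere constraint. So it suffices to compare the inputs of (1) and (2).

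**Credit.** Viewing a particle system as the mean-field equation on $\{1,\dots,N\}$ is an idea of Tanaka [T], developed by Coghi, Deuschel, Friz and Maurelli [CDFM]. The theorem in [CDFM] requires $b$ to be jointly Lipschitz in $(v,\mu)$, which fails here, so we prove the version we need. Treating functions of laws as functions on $L^2$ is Lions's lifting; see [CD, Chapter 5]. Ye and Zhu use the bound $|c_{xy}|\le1$ for pathwise uniqueness, and they use a stationary form of the identity in Lemma 3.

Besides basic stochastic calculus, we use three textbook facts about $\mathcal W$ over a separable Banach space.

* **(W1)** Convergence in $\mathcal W$ is equivalent to weak convergence together with convergence of the second moment of the norm [V2, Theorem 6.9].
* **(W2)** Between two empirical measures of $N$ points, some optimal coupling is given by a permutation. This is Birkhoff's theorem; see [V1, Introduction].
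* **(W3)** If $\xi^1,\xi^2,\dots$ are i.i.d. with law $\nu\in\mathcal P_2$, then $\mathbb E\,\mathcal W^2(\frac1N\sum_{i\le N}\delta_{\xi^i},\nu)\to0$. Indeed, Varadarajan's theorem [D, Theorem 11.4.1], the strong law and (W1) give a.s. convergence. The squared distance is dominated by $\frac2N\sum_{i\le N}\|\xi^i\|^2+2\mathbb E\|\xi^1\|^2$, which converges in $L^1$.

## 2. Proof of Theorem 1

### 2.1 A Lipschitz equation

Work on an arbitrary probability space $\Omega$. For real random variables write
$$\langle u,v\rangle=\mathbb E[uv],\qquad |u|_2=\langle u,u\rangle^{1/2},\qquad \hat u=\frac{u}{\max(1,|u|_2)}.$$
The map $u\mapsto\hat u$ is the projection onto the unit ball of $L^2(\Omega)$, so it is 1-Lipschitz. For $X\in L^2(\Omega;H)$ define
$$F_x(X)=2\kappa\sum_{y\sim x}\big(\hat X_y-\langle\hat X_x,\hat X_y\rangle\hat X_x\big)-\tfrac12X_x .$$
Thus $F(X)$ is the image of $X$ under a deterministic bounded operator that depends only on the law of $X$. Moreover,
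$$F(X)=b(X,\operatorname{Law}X)\quad\text{if }\operatorname{Law}X\text{ is normalized.}\tag{5}$$

**Lemma 2.** *For every input $\xi\in L^2(\Omega;\mathcal C)$, the equation*
$$X(t)=\xi(t)+\int_0^tF(X(s))\,ds\tag{6}$$
*has a unique solution in $L^2(\Omega;\mathcal C)$. It is adapted to the completed filtration of $\xi$. Solutions with inputs $\xi,\xi'$ satisfy*
$$\mathbb E\|X-X'\|_T^2\le C\,\mathbb E\|\xi-\xi'\|_T^2.\tag{7}$$
*There is a map $\Gamma:\mathcal P_2(\mathcal C)\to\mathcal P_2(\mathcal C)$, independent of $\Omega$, such that $\operatorname{Law}X=\Gamma(\operatorname{Law}\xi)$ and*
$$\mathcal W^2\big(\Gamma(\gamma),\Gamma(\gamma')\big)\le C\,\mathcal W^2(\gamma,\gamma').\tag{8}$$

*Proof.* For $X,X'\in L^2(\Omega;H)$, put $\delta_x=|X_x-X'_x|_2$, so that $\|\delta\|^2=\mathbb E\|X-X'\|^2$. All hatted variables have norm at most 1. Changing one factor at a time therefore gives
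$$|F_x(X)-F_x(X')|_2\le\tfrac12\delta_x+4\kappa\sum_{y\sim x}(\delta_x+\delta_y).$$
Hence $F$ is Lipschitz on $L^2(\Omega;H)$ with constant $L=\frac12+4\kappa D(1+a)$. Also $F(0)=0$.

For processes, put $JX=\int_0^\cdot F(X(s))\,ds$. By Cauchy–Schwarz,
$$\mathbb E\|JX-JX'\|_t^2\le TL^2\int_0^t\mathbb E\|X-X'\|_s^2\,ds.$$
So the $n$-th iterate of $X\mapsto\xi+JX$ has Lipschitz constant at most $(TL)^n/\sqrt{n!}$ on $L^2(\Omega;\mathcal C)$, and there is a unique fixed point. It is adapted because the iterates starting from $\xi$ are. The same inequality and Gronwall's lemma give (7) with $C=2e^{2T^2L^2}$.

Let $\Theta_\gamma:\mathcal C\to\mathcal C$ be the solution on the probability space $(\mathcal C,\gamma)$ whose input is the identity map. If $\xi$ has law $\gamma$, then $\Theta_\gamma(\xi)$ solves (6), since all the expectations in $F$ are unchanged. Thus $\Gamma(\gamma)=\gamma\circ\Theta_\gamma^{-1}$ is the required map. Applying (7) to any coupling of $\gamma$ and $\gamma'$ gives (8). ∎

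### 2.2 The cut-off is inactive

**Lemma 3.** *Let $\psi$ have a normalized law. Suppose $\Psi$ solves either (2), or (6) with input $\psi+W$. Then $\operatorname{Law}\Psi(t)$ is normalized for every $t$.*

*Proof.* Fix $x$, and write $U=\Psi_x$ and $m(t)=\mathbb EU(t)^2$. Both equations have the form
$$dU=\big(Y-hU-\tfrac12U\big)\,dt+dW_x .$$
With $k(t)=\mathbb E[U(t)Y(t)]$, the coefficients are:

* for (2): $Y=2\kappa\sum_{y\sim x}\Psi_y$ and $h=k$;
* for (6): $Y=2\kappa\sum_{y\sim x}\hat\Psi_y$ and $h=k/\max(1,m)$.

In both cases $I=\int_0^T\mathbb E|UY|\,dt$ is finite, so $k$ and $h$ are integrable. Itô's formula gives
$$d(U^2)=(2UY-2hU^2+1-U^2)\,dt+2U\,dW_x .$$

Stop when $|U|\ge n$. The second moment $m_n$ of the stopped process is bounded and satisfies $m_n(t)\le1+T+2I+2\int_0^t|h|\,m_n\,ds$. By the lemmas of Gronwall and Fatou, $m$ is bounded. We may therefore take expectations without stopping. So $m$ is absolutely continuous, and
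$$m'=2(k-hm)+1-m\quad\text{a.e.}$$
Now $k-hm$ equals $k(1-m)$ for (2), and $k(1-m)^+$ for (6). In either case $|m'|\le(1+2|k|)\,|1-m|$. Since $m(0)=1$, Gronwall's lemma gives $m\equiv1$. ∎

**Proof of Theorem 1(a).** By Lemma 3 and (5), the solution of (6) with input $\psi+W$ has normalized marginals and is a strong solution of (2).

For the same reason, every solution $\Psi$ of (2) solves (6). Its drift satisfies $\mathbb E\|F(\Psi(t))\|^2\le L^2\,\mathbb E\|\Psi(t)\|^2=L^2$. Hence the drift is a.s. integrable and $\Psi\in L^2(\Omega;\mathcal C)$. Lemma 2 now gives pathwise uniqueness. It also shows that every solution, on every probability space, has law $S=\Gamma(\nu)$. So $S$ is the unique martingale solution. ∎

### 2.3 Convergence

**Proof of Theorem 1(b).** Fix a realization of (1), and give $\{1,\dots,N\}$ the uniform probability. On this space, $i\mapsto\Phi^i$ is a random path with law $S^N$, and its marginals are normalized. By (5), it solves (6) with input $i\mapsto\varphi^i+W^i+R^i$. Therefore
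$$S^N=\Gamma(\nu^N),\qquad\text{where }\nu^N=\frac1N\sum_i\delta_{\varphi^i+W^i+R^i}.$$
By (8), almost surely,
$$\mathcal W^2(S^N,S)\le C\,\mathcal W^2(\nu^N,\nu).\tag{9}$$

We return to the original probability space and estimate the right side. The martingale $\sum_k\int\Phi_x^k\,dW_x^k$ has bracket $Nt$. So Cauchy–Schwarz and Doob's inequality give
$$\mathbb E\|R^i\|_t^2\le\sum_x\rho_x\,\mathbb E\sup_{s\le t}R_x^i(s)^2\le\frac CN\int_0^t\mathbb E\|\Phi^i(s)\|^2\,ds.\tag{10}$$
Put $r_N^2=\frac1N\sum_i\|R^i\|_T^2$. Since $\frac1N\sum_i\|\Phi^i(s)\|^2=1$, we have $\mathbb Er_N^2\le C/N$.

Take i.i.d. variables $\zeta^1,\dots,\zeta^N$ with law $\mu_0$, independent of $(\varphi,W)$, and let $\bar\mu^N$ be their empirical measure. By (W2), there is a permutation $\sigma$ with
$$\frac1N\sum_i\|\varphi^{\sigma(i)}-\zeta^i\|^2=\mathcal W^2(S_0^N,\bar\mu^N).$$
Choose the first such permutation in a fixed order, so that $\sigma$ is a function of $(\varphi,\zeta)$. Conditionally on $(\varphi,\zeta)$, the $W^{\sigma(i)}$ are still independent Brownian motions. Hence the paths $\zeta^i+W^{\sigma(i)}$ are i.i.d. with law $\nu$. Their empirical measure $\bar\nu^N$ satisfies $\mathbb E\,\mathcal W^2(\bar\nu^N,\nu)=\varepsilon_N$.

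Pair atom $\sigma(i)$ of $\nu^N$ with atom $i$ of $\bar\nu^N$. The Brownian motions cancel, and we get
$$
\begin{aligned}
\mathcal W(\nu^N,\nu)&\le r_N+\mathcal W(S_0^N,\bar\mu^N)+\mathcal W(\bar\nu^N,\nu)\\
&\le r_N+\mathcal W(S_0^N,\mu_0)+2\,\mathcal W(\bar\nu^N,\nu).
\end{aligned}
$$
The last step uses that $\bar\mu^N$ and $\mu_0$ are the time-zero marginals of $\bar\nu^N$ and $\nu$. Squaring, taking expectations and using (9) proves (4).

Finally, all normalized laws satisfy $\int\|v\|^2d\mu=1$. Among such laws, $\mathcal W\le2$, and $\mathcal W$ metrizes weak convergence by (W1). So if $S_0^N\to\mu_0$ weakly in probability, then $\mathbb E\,\mathcal W^2(S_0^N,\mu_0)\to0$. Also $\varepsilon_N\to0$ by (W3). ∎

This completes the proof of the main theorem, in finite and infinite volume.

## 3. Individual components and the rate

Ye and Zhu also compare $\Phi^i$ with the solution of (2) driven by the same noise [YZ, Theorem 1.2]. This is the classical synchronous coupling [S]. The next theorem contains their result. Their rate assumes eight moments, which implies $M_4<\infty$ below by Fatou's lemma, and it has the supremum in time outside the expectation.

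**Theorem 4.** *Let $\mu_0$ be normalized. Let $\Psi^i$ solve (2) with noise $W^i$ and initial value $\psi^i\sim\mu_0$, which may depend on $N$.*

*(a) Fix $i$. If $S^N_0\to\mu_0$ weakly in probability and $\mathbb E\|\varphi^i-\psi^i\|^2\to0$, then $\mathbb E\|\Phi^i-\Psi^i\|_T^2\to0$.*

*(b) If the $\psi^i$ are independent and $M_4=\sum_x\rho_x\int v_x^4\,d\mu_0<\infty$, then*
$$\frac1N\sum_i\mathbb E\|\Phi^i-\Psi^i\|_T^2\le C\Big(\frac1N\sum_i\mathbb E\|\varphi^i-\psi^i\|^2+\frac{M_4}N\Big).$$
*If, in addition, the pairs $(\varphi^i,\psi^i)$ are exchangeable, the bound holds for each $i$ without the averages.*

*Proof.* For normalized $\mu$ we have $|c_{xy}(\mu)|\le1$. So $b(\cdot,\mu)$ is a linear operator of norm at most $L$, both on $H$ and on $\ell^4(\rho)\subset H$.

(a) The difference $Z=\Phi^i-\Psi^i$ satisfies
$$Z(t)=Z(0)+R^i(t)+\int_0^t\big(b(Z(s),S_s^N)+g(s)\big)\,ds,$$
where
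$$g_x(t)=2\kappa\sum_{y\sim x}\big(c_{xy}(S_t)-c_{xy}(S_t^N)\big)\,\Psi_x^i(t).$$
Insert $\mathbb E\|\Phi^i(s)\|^2\le2\,\mathbb E\|Z(s)\|^2+2$ into (10) and apply Gronwall's lemma. This gives
$$\mathbb E\|Z\|_T^2\le C\Big(\mathbb E\|Z(0)\|^2+\frac1N+\int_0^T\sum_x\rho_x\,\mathbb Eg_x(t)^2\,dt\Big).$$
The factor multiplying $\Psi_x^i(t)$ in $g_x(t)$ is bounded by $4\kappa D$, and it tends to zero in probability by Theorem 1. The law of $\Psi_x^i(t)$ does not depend on $N$ and has second moment 1. Hence $\mathbb Eg_x(t)^2$ is at most $(4\kappa D)^2$ and tends to zero. Dominated convergence proves (a).

(b) The paths $\Psi^i=\Theta_\nu(\psi^i+W^i)$ are i.i.d. With $S$ fixed, (2) is a linear equation that is uniquely solvable, path by path, both in $H$ and in $\ell^4(\rho)$. Gronwall's lemma in $\ell^4(\rho)$, together with $M_4\ge1$, gives $\sum_x\rho_x\mathbb E\Psi_x^1(t)^4\le CM_4$. Write $c_{xy}=c_{xy}(S_t)$ and
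$$\eta_{xy}=\Big|\frac1N\sum_i\Psi_x^i\Psi_y^i-c_{xy}\Big|.$$
By independence, $\mathbb E\eta_{xy}^2\le\frac1{2N}\mathbb E\big[(\Psi_x^1)^4+(\Psi_y^1)^4\big]$.

Fix a realization, and regard $X:i\mapsto\Psi^i$ as a random path on $\{1,\dots,N\}$. It solves (6) with input $i\mapsto\psi^i+W^i+\int_0^\cdot e^i\,ds$, where $e=b(X,S_t)-F(X)$. Explicitly,
$$e_x=2\kappa\sum_{y\sim x}\Big[(X_y-\hat X_y)-c_{xy}(X_x-\hat X_x)+\big(\langle\hat X_x,\hat X_y\rangle-c_{xy}\big)\hat X_x\Big].$$
Put $\lambda_x=\max(1,|X_x|_2)$. Then $|X_x-\hat X_x|_2=\lambda_x-1\le\eta_{xx}$, and
$$|\langle\hat X_x,\hat X_y\rangle-c_{xy}|\le\eta_{xy}+1-\frac1{\lambda_x\lambda_y}\le\eta_{xy}+\eta_{xx}+\eta_{yy}.$$
Thus $|e_x|_2\le4\kappa\sum_{y\sim x}(\eta_{xx}+\eta_{xy}+\eta_{yy})$. Averaging over realizations gives $\frac1N\sum_i\mathbb E\|e^i(t)\|^2\le CM_4/N$.

Estimate (7) on $\{1,\dots,N\}$ gives, for each realization,
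$$\frac1N\sum_i\|\Phi^i-\Psi^i\|_T^2\le\frac CN\sum_i\Big(\|\varphi^i-\psi^i\|^2+\|R^i\|_T^2+\int_0^T\|e^i(t)\|^2dt\Big).$$
Taking expectations proves the bound. If the initial pairs are exchangeable, so are the pairs $(\Phi^i,\Psi^i)$, because the equations are symmetric in $i$ and have unique strong solutions. All terms in each average are then equal. ∎

## Appendix A. The particle system is well posed

We include this standard fact so that nothing depends on [YZ]. Use the notation of §2.1 on $\{1,\dots,N\}$, and consider
$$d\Phi_x=\Big(F_x(\Phi)+\frac1{2N}\hat\Phi_x\Big)dt+dW_x-\langle\hat\Phi_x,dW_x\rangle\hat\Phi_x .$$
On the spheres this is (1). The drift is globally Lipschitz on $H^N$. The noise coefficient acts site by site through bounded Lipschitz matrices. Since $\sum_x\rho_x=1$, it is Hilbert–Schmidt and globally Lipschitz in that norm. The usual Picard iteration gives a unique strong solution.

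Put $q=|\Phi_x|_2^2-1$ and $q^-=\max(-q,0)\le1$. Itô's formula gives $dq=\alpha\,dt+2q^-\langle\Phi_x,dW_x\rangle$, where
$$\alpha=4\kappa q^-\sum_{y\sim x}\langle\hat\Phi_x,\hat\Phi_y\rangle-q+\frac{\langle\Phi_x,\hat\Phi_x\rangle-1+(q^-)^2}{N}.$$
We have $|\alpha|\le C|q|$, and the bracket of $q$ grows at rate at most $4q^2$. Since $q(0)=0$, Gronwall's lemma for $\mathbb Eq^2$, stopped when $|q|=1$, gives $q\equiv0$. So the solution stays on the spheres.

## Appendix B. Condition (3) is automatic on a finite graph

Let $V$ be finite, and let $\Psi$ satisfy (2) with a normalized initial law. Assume only that the coefficients $\mathbb E[\Psi_x\Psi_y]$ exist for a.e. $t$ and that the drift is a.s. integrable. Put $h_x=\sum_{y\sim x}\mathbb E[\Psi_x\Psi_y]$.

Let $\tau$ be the supremum of the times $t\le T$ such that (3) holds on $[0,t]$. By Lemma 3, the law of $\Psi$ is normalized before $\tau$. The drift is then bounded in $L^2$ before $\tau$, so the law is also normalized at $\tau$, and (3) holds on $[0,\tau]$.

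For each $x$, some path therefore has $\Psi_x(\tau)\ne0$ and $\int_0^T|h_x\Psi_x|\,dt<\infty$. By continuity of that path, the deterministic function $h_x$ is integrable near $\tau$. Since $V$ is finite, Gronwall's lemma applied pathwise to (2) bounds $\mathbb E\|\Psi(t)\|^2$ near $\tau$. If $\tau<T$, this extends (3) beyond $\tau$, a contradiction. Hence $\tau=T$.
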